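\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{add}[lemma]{Addendum}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CP}{{\mathbb{CP}}{}^{2}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}:}

\begin{document}

\title[Signature zero exotica from four torus surgeries]
{Exotic $4$--manifolds with signature zero\\ from four torus surgeries}
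\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baykur and Hamada on irreducible exotic copies of $\#_{2n+1}(\CP\#\CPb)$ and $\#_{2n+1}(S^2\times S^2)$. One construction covers both parities and every $n\geq 4$. The model is the fiber sum of a product of two genus--$2$ curves, fibered over an elliptic curve, with a circle times a mapping torus. It contains four Lagrangian tori with null-homotopic meridians, and surgery on them visibly kills the fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

The difficult step in building a small exotic $4$--manifold of signature zero is to make it simply connected. This article describes a construction in which that step requires no calculation, and uses it to reprove the main theorem of Baykur and Hamada \cite{BH}.

\begin{thma}
Let $n\geq 4$, and let $M$ be either $\#_{2n+1}(\CP\#\CPb)$ or $\#_{2n+1}(S^2\times S^2)$. There are pairwise non-diffeomorphic irreducible $4$--manifolds $Z_1,Z_2,Z_3,\dots$ homeomorphic to $M$. The manifold $Z_1$ is minimal symplectic, and for $k\geq 2$ the manifold $Z_k$ has no symplectic structure with either orientation. Every $Z_k$ is the result of surgery along the same link of four Lagrangian tori in an explicit symplectic Lefschetz fibration of genus $n+1$ over the genus--$2$ surface.
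\end{thma}

In \cite{BH} the range is $n\geq4$ in the non-spin case and $n\geq5$ in the spin case. That paper also recounts the earlier work for larger $n$, which goes back to J.~Park; see for instance \cite{Park}. Smaller examples have been found since. Baykur \cite{Baykur} treats all $n\geq1$, and Akhmedov, B.~D.~Park and Yeung \cite{APY} give another construction for $n\geq2$. The case $n=0$ is the subject of the preprint \cite{Pencils}, whose proof we have not seen. So the homeomorphism types in Theorem~A are not new, and our method does not reach the smallest ones. Our contribution is the proof.

The argument in \cite{BH} derives two positive factorizations in mapping class groups, one for each parity, from a genus--$2$ pencil and from an eight-holed torus relation. It then performs $2n+4$ surgeries and works with a presentation of the resulting group. The argument in \cite{Baykur} performs eight or nine surgeries on a symplectic sum of $\Sigma_2\times\Sigma_2$ and $T^4$, and rests on a delicate computation with based loops in the complement of the diagonal and the tori. The proof below uses four surgeries for all $n$ and both parities. It needs only free homotopies of loops, and no relation among Dehn twists beyond the braid relation. The reason is that the fiber of our model is already $\pi_1$--trivial before any surgery is done.

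\begin{thmb}
For each $g\geq5$ there is a relatively minimal symplectic genus--$g$ Lefschetz fibration $p\colon\cZ\to\Sigma_2$ with four nodes, $\eu(\cZ)=4g$ and $\sigma(\cZ)=0$, and a link $\cL=T_1\sqcup\dots\sqcup T_4$ of Lagrangian tori in $\cZ$, such that:
\begin{enumerate}
\item[(a)] $p_*\colon\pi_1(\cZ\setminus\cL)\to\pi_1(\Sigma_2)$ is an isomorphism, and in particular the meridians of $\cL$ are null-homotopic in $\cZ\setminus \cL$;
\item[(b)] there are curves $\ell_j\subset T_j$ which $p$ maps homeomorphically onto the four curves $\gamma_j$ of a standard generating system of $\Sigma_2$.
\end{enumerate}
The complement $\cZ\setminus\cL$ can be taken to be spin or non-spin, as desired.
\end{thmb}

The model is a fiber sum
\[
\cZ=(C\times C')\,\#_F\,(S^1\times M_\phi).
\]
Here $C$ and $C'$ are genus--$2$ branched covers of an elliptic curve, and $C\times C'$ is fibered by the difference of the two covering maps. This summand supplies two disjoint vanishing cycles in a fiber $F$. We join them by a chain of curves, and $M_\phi$ is the mapping torus of a diffeomorphism $\phi$ that shifts the chain. Every curve of the chain then becomes null-homotopic. The choice of chain decides the parity.

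Several of these ingredients come from earlier work. Fibering a product of curves by a sum or difference of branched covers is a construction of Dimca, Papadima and Suciu \cite{DPS} and of Castorena, Mendes Lopes and Pirola \cite{CMP}. Catanese, Corvaja and Zannier \cite{CCZ} applied it to two genus--$2$ curves to get a fibration with four nodes. The plan of extending a four-node fibration from $T^2$ to $\Sigma_2$, and of exploiting two of its thimbles, is that of \cite{BH}. Baykur and Korkmaz \cite{BK} observed that monodromy over an added handle of the base can replace some Luttinger surgeries. The infinite families are detected by the method of Szab\'o \cite{Szabo} and Fintushel, Park and Stern \cite{FPS}. No result of these papers is assumed. The general theorems that we quote are stated in Section~\ref{sec:prelim}.

\section{Preliminary results}\label{sec:prelim}

\noindent\textit{\underline{Conventions}:} Manifolds are smooth and oriented, and homology is integral unless other coefficients are shown. A curve on a surface is a simple closed curve, $t_c$ is the positive Dehn twist along $c$, and products of twists are composed from right to left. A closed $4$--manifold is \emph{irreducible} if every connected sum decomposition of it has a homotopy sphere summand. We use freely that closed simply connected smooth $4$--manifolds are classified up to homeomorphism by their intersection forms \cite{Freedman}, and that such a form is diagonal if it is definite \cite{Donaldson}.

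\subsection{Chains and quadratic forms} \

Let $F$ be a closed surface of genus $g\geq2$. A \emph{chain} on $F$ is a sequence of curves $c_1,\dots,c_{2g}$ in which consecutive curves meet once transversally and all other pairs are disjoint. We need three elementary facts; see \cite{FM}.

\begin{enumerate}
\item[(C1)] The complement of a chain is a disk. Hence the $c_j$ normally generate $\pi_1(F)$ and form a basis of $H_1(F;\Z_2)$.
\item[(C2)] The curves $c_1$ and $c_{2g}$ are disjoint and have connected complement. By the change of coordinates principle, any two curves with these properties are the ends of some chain.
\item[(C3)] The complement of a regular neighborhood of $c_1\cup\dots\cup c_{2g-1}$ is an annulus $A$ with non-separating core. The product $\phi=t_{c_1}t_{c_2}\cdots t_{c_{2g-1}}$ is the identity on $A$. Since $t_{c_j}t_{c_{j+1}}(c_j)=c_{j+1}$, the curve $\phi(c_j)$ is isotopic to $c_{j+1}$ in $F\setminus A$ for $1\leq j\leq 2g-2$.
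\end{enumerate}

Spin structures on $F$ correspond to \emph{quadratic forms}, that is, functions $q\colon H_1(F;\Z_2)\to\Z_2$ with $q(x+y)=q(x)+q(y)+x\cdot y$. For a curve $c$, one has $q(c)=0$ exactly when the spin structure induced on $c$ bounds \cite{Johnson}. From $t_u^{\pm1}(x)=x+(u\cdot x)u$ we get
\begin{equation}\label{eq:twist}
q(t_u^{\pm1}(x))=q(x)+(q(u)+1)(u\cdot x).
\end{equation}
So the twist along a non-separating curve $u$ preserves $q$ if and only if $q(u)=1$. By (C1), exactly one quadratic form takes the value $1$ on all the curves of a given chain. We call it \emph{the form of the chain}.

\subsection{Lefschetz fibrations and surgeries along tori}\label{ss:surgery} \

For a Lefschetz fibration $Z\to B$ with connected regular fiber $F$, the sequence
\begin{equation}\label{eq:exact}
\pi_1(F)\to\pi_1(Z)\to\pi_1(B)\to1
\end{equation}
is exact \cite[Section~8.1]{GS}. The fibration is \emph{relatively minimal} if no fiber contains a sphere of square $-1$. If it is relatively minimal and $B$ is closed of positive genus, then $Z$ is minimal \cite{Stipsicz}.

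Let $T$ be a Lagrangian torus in a symplectic $4$--manifold. Its \emph{Lagrangian framing} $\nu T\cong T^2\times D^2$ is the one for which the parallel tori are Lagrangian. Let $\mu\subset\partial\nu T$ be a meridian, and let $\lambda\subset\partial\nu T$ be the push-off of an essential curve $\ell\subset T$ in this framing. For $k\in\Z$, the \emph{$k$--surgery on $(T,\ell)$} replaces $\nu T$ by a copy of $T^2\times D^2$ in which $k\mu+\lambda$ bounds a disk. It preserves the Euler characteristic $\eu$ and the signature $\sigma$. The $1$--surgery is a \emph{Luttinger surgery}. Its result is symplectic, with the form unchanged outside $\nu T$ \cite{ADK}, and is minimal if the original manifold is \cite[Proposition~3.1]{HoLi}.

\subsection{Seiberg--Witten invariants} \

Let $Z$ be closed and simply connected with $b_2^+(Z)>1$. We regard $\SW_Z$ as an integer valued function on the characteristic elements of $H^2(Z)$. Up to sign it is an invariant of the oriented diffeomorphism type. Its support, the set of \emph{basic classes}, is finite.

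\begin{enumerate}
\item[(S1)] If $Z$ is symplectic with canonical class $K$, then $\SW_Z(K)=\pm1$ \cite{Taubes1}. If $Z$ is also minimal, then $(K-K')^2\geq0$ for every basic class $K'$. Indeed, by \cite{Taubes2} the class $\frac12(K-K')$ is dual to a possibly empty embedded symplectic surface, each component $S$ of which has genus $1+S\cdot S$.
\item[(S2)] If $Z$ contains a homologically essential embedded sphere of square zero, then $\SW_Z=0$ \cite{FSspheres}.
\item[(S3)] If $Z=Y\#Y'$ and $\SW_Z\neq0$, then one summand, say $Y'$, has $b_2^+=0$. By the blow-up formula for negative definite summands, $|\SW_Z(x+x')|$ then depends on the component $x'\in H^2(Y')$ only through its square; see \cite{Kotschick} and \cite[Chapter~14]{Froyshov}.
\item[(S4)] Let $V$ be compact with $\partial V=T^3$ and $b_2^+(V)>1$, and let $\mathfrak s$ be a $\mathrm{Spin}^c$ structure on $V$ whose Chern class vanishes on $\partial V$. For primitive $a\in H_1(\partial V)$, let $V(a)$ be the filling by $T^2\times D^2$ in which $a$ bounds a disk. With suitable homology orientations, the sum of the invariants of $V(a)$ over all extensions of $\mathfrak s$ is a linear function of $a$ \cite{MMS}.
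\end{enumerate}

\section{Signature zero Lefschetz fibrations with four nodes}

Fix $g\geq5$. We first fiber a product of two genus--$2$ surfaces over the torus, and then extend the fibration over $\Sigma_2$ to prove Theorem~B.

\subsection{A fibration over the $2$--torus} \

Let $E=\CC/(10\Z+10i\Z)$, and take the four tori
\[
E_1=E_1'=E_2'=E,\qquad E_2=\CC/(10\Z+10(g-4)i\Z).
\]
Slit $E_1$ and $E_2$ along the real segment $[-2,2]$, and glue the upper edge of each slit to the lower edge of the other. Call the result $C$. Form $C'$ in the same way from $E_1'$ and $E_2'$, using the segment $[-1,1]$. Both are Riemann surfaces of genus $2$. We view the slit tori as subsets of $C$ and $C'$ and keep their flat coordinates. The natural maps
\[
f\colon C\to E,\qquad f'\colon C'\to E
\]
have degrees $g-3$ and $2$. Each has two ramification points, both simple, lying over $\pm2$ for $f$ and over $\pm1$ for $f'$. Set
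\[
X=C\times C',\qquad p\colon X\to E,\qquad p(z,z')=f(z)-f'(z'),
\]
and take $F=p^{-1}(5)$ as the reference fiber. We write $t$ for the coordinate on the base; see Figure~\ref{fig:base}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.36,font=\small]
\draw (0,-5) rectangle (10,5);
\node[above] at (5,5) {$\gamma_1$};
\node[left] at (0,2.5) {$\gamma_2$};
\draw[dotted] (0,0)--(10,0);
\draw[fill=gray!25] (5,1) circle (1);
\node at (5,1) {$D$};
\draw[very thick] (3,0)--(7,0);
\foreach \s in {1,3,7,9} {\node at (\s,0) {$\times$}; \node[below] at (\s,-.2) {$\s$};}
\fill (5,0) circle (5pt);
\node[below] at (5,-.2) {$5$};
\end{tikzpicture}
\caption{The base $E$, with the four critical values, the two vanishing paths, and the disk $D$ used for the fiber sum.}
\label{fig:base}
\end{figure}

\begin{proposition}\label{prop:X}
The map $p\colon X\to E$ is a relatively minimal genus--$g$ Lefschetz fibration with four nodes, lying over $1,3,7,9$. The vanishing cycles $v_+,v_-\subset F$ of the real segments $[3,5]$ and $[5,7]$ are disjoint and have connected complement.
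\end{proposition}

\begin{proof}
A point $(z,z')$ is critical exactly when $z$ and $z'$ are both ramification points. There are four such points, with values $\pm2\pm1$, and near each of them $p$ is a constant plus a sum of two squares. The projection $F\to C$ is a double cover branched at the $2(g-3)$ points of $f^{-1}(\{4,6\})$. So $F$ is connected and $\eu(F)=-4-2(g-3)=2-2g$. The fibration is relatively minimal because $X$ is aspherical.

At the critical point over $3$, choose coordinates with $f=2+\xi^2$ and $f'=-1-\zeta^2$, so that $p=3+\xi^2+\zeta^2$. They extend along the real intervals $|\xi|,|\zeta|\leq\sqrt2$, since $[2,4]$ and $[-3,-1]$ contain no further branch value of $f$ and $f'$, respectively. Therefore
\[
v_+=\{\xi,\zeta\in\RR,\ \xi^2+\zeta^2=2\},
\]
and $f(z)\in[2,4]$ on $v_+$. The same description holds for $v_-$, with $f=-2-\xi^2$ and $f'=1+\zeta^2$. There $f(z)\in[-4,-2]$, so the two cycles are disjoint.

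For real $2<r<8$ and $1<r'<9$, consider the circle
\begin{equation}\label{eq:circles}
b(r,r')=\{(r+is,\;r'+is)\mid s\in\RR\}\subset E_1\times E_1'.
\end{equation}
It lies in the fiber over $r-r'$. In particular $b_+=b(3,8)$ and $b_-=b(7,2)$ lie in $F$. The function $f(z)$ is real on $b_\pm$ only at $s=0$, and that point belongs to $v_\pm$. Near it $f(z)$ is a coordinate on $F$ in which $v_\pm$ is horizontal and $b_\pm$ is vertical. Thus $b_\pm$ meets $v_\pm$ once transversally and misses $v_\mp$. It follows that $F\setminus(v_+\cup v_-)$ is connected.
\end{proof}

Next take the four non-separating curves
\begin{align*}
\alpha&=\{\im z=1\}\subset E_1, & \alpha'&=\{\im z'=6\}\subset E_1',\\
\beta&=\{\re z=5\}\subset E_2, & \beta'&=\{\re z'=5\}\subset E_2',
\end{align*}
and define
\[
T_1=\alpha\times\alpha',\quad \ell_1=\{pt\}\times\alpha',\qquad
T_2=\beta\times\beta',\quad \ell_2=\{pt\}\times\beta'.
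\]
These tori are disjoint. Under $p$ they fiber over $\gamma_1=\{\im t=5\}$ and $\gamma_2=\{\re t=0\}$, with sections $\ell_1$ and $\ell_2$. Because $f'$ is injective on $\alpha'$ and on $\beta'$, a fiber of $T_1\to\gamma_1$ is a graph over $\alpha$, and a fiber of $T_2\to\gamma_2$ is a graph over $\beta$. Each of these circles has non-zero image in $H_1(C)$, so it is a non-separating curve in its fiber of $p$.

Let $D\subset E$ be the disk $|t-5-i|\leq1$, and put
\[
X^\circ=p^{-1}(E\setminus\Int D)\setminus(T_1\cup T_2).
\]
This is the part of $X$ that will survive in $\cZ\setminus\cL$. It contains $F$ and the thimbles bounded by $v_\pm$.

\begin{lemma}\label{lem:q}
If a quadratic form $q$ on $F$ is induced by a spin structure on $X^\circ$, then $q(v_+)=q(v_-)=1$ and $q(b_+)=q(b_-)$.
\end{lemma}

\begin{proof}
The monodromies $t_{v_\pm}$ occur along loops whose full preimages lie in $X^\circ$. Hence they preserve $q$, and $q(v_\pm)=1$ by \eqref{eq:twist}.

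The circles \eqref{eq:circles} lie in $E_1\times E_1'$ and over the real circle of $E$. So they lie in $X^\circ$, and they miss the critical points. Away from the critical points, the spin structure on $X^\circ$ and the flat trivialization of $TE$ give a spin structure on the tangent bundle along the fibers. Whether the structure induced on $b(r,r')$ bounds cannot change in this connected family.
\end{proof}

\subsection{The fibration over the genus--$2$ surface} \

\begin{proof}[Proof of Theorem~B]
By Proposition~\ref{prop:X} and (C2), there is a chain on $F$ with
\[
c_1=v_+\qquad\text{and}\qquad c_{2g}=v_- .
\]
Any such chain will do until the last step, where we choose it to fix the parity.

\step{The model}
Let $\phi$ and $A$ be as in (C3), and let $M_\phi$ be the mapping torus of $\phi$. Then $W=S^1\times M_\phi$ is an $F$--bundle over $T^2$ with monodromies $1$ and $\phi$. It contains the trivial subbundle $A\times T^2$. Let $\gamma_3,\gamma_4$ be the coordinate circles of $T^2$, and let $a,a'$ be disjoint parallel copies of the core of $A$. Define
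\[
T_3=a\times\gamma_3,\quad \ell_3=\{pt\}\times\gamma_3,\qquad
T_4=a'\times\gamma_4,\quad \ell_4=\{pt\}\times\gamma_4 .
\]

Choose a disk $D'\subset T^2\setminus(\gamma_3\cup\gamma_4)$. Trivialize the two fibrations over $D$ and $D'$, remove the parts over the open disks, and glue by the identity of $F$. This gives a relatively minimal Lefschetz fibration with four nodes,
\[
p\colon\ \cZ=X\,\#_F\,W\longrightarrow E\,\#\,T^2=\Sigma_2 .
\]
We have $\eu(\cZ)=4+0-2\,\eu(F)=4g$, and $\sigma(\cZ)=\sigma(X)+\sigma(W)=0$ by Novikov additivity. The four tori $T_j$ form a link $\cL\subset\cZ$, and (b) holds by construction.

\step{The symplectic form}
We follow Thurston \cite{Thurston}, keeping track of the tori. Let $\omega_X$ be a product K\"ahler form on $X$, and let $\omega_F$ be its restriction to $F$. Represent the twists in $\phi$ by maps preserving $\omega_F$. Then $\omega_F$ induces a closed $2$--form $\eta_W$ on $W$, which is the pull-back of $\omega_F$ on $A\times T^2$ and near $F\times D'$.

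Over a disk slightly larger than $D$, the fibration $X$ is a product and $\omega_X=\omega_F+d\theta$ for some $1$--form $\theta$. Let $\rho\colon E\to[0,1]$ be supported in that disk and equal to $1$ near $D$. Put $\eta_X=\omega_X-d((\rho\circ p)\,\theta)$. On a fiber over the larger disk, $\eta_X$ restricts to the positive form $(1-\rho)\,\omega_X+\rho\,\omega_F$. The forms $\eta_X$ and $\eta_W$ therefore glue to a closed form $\eta$ on $\cZ$ that is positive on the fibers.

Take an area form $\omega_B$ on $\Sigma_2$ and set $\omega=\varepsilon\eta+p^*\omega_B$ with $\varepsilon>0$. On a fixed neighborhood of the critical points, $\omega$ is K\"ahler for every $\varepsilon$. Elsewhere $\omega^2=\varepsilon^2\eta^2+2\varepsilon\,\eta\wedge p^*\omega_B$ is positive once $\varepsilon$ is small. So $\omega$ is a symplectic form with symplectic fibers.

Each $T_j$ is a product of two curves on which $\eta$ vanishes, and $p(T_j)$ is a curve. Hence $T_j$ is Lagrangian. The same holds for the products of nearby parallel curves, so the product framing is the Lagrangian framing.

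\step{The fundamental group}
The curves $c_1$ and $c_{2g}$ bound thimbles in $\cZ\setminus\cL$. For $j\leq 2g-2$, carry $c_j$ around a loop in $T^2\setminus\Int D'$ with monodromy $\phi$. By (C3) this gives a free homotopy from $c_j$ to $c_{j+1}$ outside $A\times T^2$, and hence outside $\cL$. So all the curves of the chain are null-homotopic in $\cZ\setminus\cL$. By (C1), so is every loop in $F$. The set $U=\Sigma_2\setminus(\gamma_1\cup\dots\cup\gamma_4)$ is connected and $p^{-1}(U)$ misses $\cL$. Therefore every loop in every regular fiber over $U$ is null-homotopic in $\cZ\setminus\cL$.

Now take a point of $\gamma_j$ that lies on none of the other three curves. The fiber over it meets $\cL$ in a single non-separating curve, contained in $T_j$. Choose a curve in this fiber that crosses it once, and transport that curve over a short arc transverse to $\gamma_j$. The resulting annulus meets $\cL$ once, transversally, and its boundary circles lie in regular fibers over $U$. They are null-homotopic in $\cZ\setminus\cL$, and hence so is the meridian of $T_j$. The meridians normally generate the kernel of the surjection $\pi_1(\cZ\setminus\cL)\to\pi_1(\cZ)$, so this map is an isomorphism. By \eqref{eq:exact}, so is $\pi_1(\cZ)\to\pi_1(\Sigma_2)$. This proves~(a).

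\step{Spin and non-spin models}
Let $q_c$ be the form of the chain. We claim:
\begin{enumerate}
\item[(i)] if $q_c$ is induced by a spin structure on $X$, then $\cZ$ is spin;
\item[(ii)] if $q_c(b_+)\neq q_c(b_-)$, then $\cZ\setminus\cL$ is not spin.
\end{enumerate}
For (i), note that $\phi$ preserves $q_c$ by \eqref{eq:twist}. So $q_c$ is also induced by a spin structure on $W$. The two spin structures agree on the neighborhoods of $F$ removed in the fiber sum, and thus they glue. For (ii), suppose that a spin structure on $\cZ\setminus\cL$ induces $q$ on $F$. Lemma~\ref{lem:q} gives $q(c_1)=q(c_{2g})=1$. Transporting $c_j$ through the fibers as in the previous step gives $q(c_j)=q(c_{j+1})$ for $j\leq2g-2$. So $q=q_c$, and then $q_c(b_+)=q_c(b_-)$ by Lemma~\ref{lem:q}.

It remains to find a chain of each kind. Start with any chain from $v_+$ to $v_-$, and let $q_0$ be its form. Suppose that $u\in H_1(F;\Z_2)$ satisfies
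\begin{equation}\label{eq:u}
u\cdot v_+=u\cdot v_-=0\qquad\text{and}\qquad q_0(u)=0 .
\end{equation}
Then $u$ comes from the connected surface $F\setminus(v_+\cup v_-)$. It is represented there by a single curve: resolve the crossings of a representative and band the components together. Applying $t_u$ gives a new chain with the same ends. By \eqref{eq:twist}, its form is $x\mapsto q_0(x)+u\cdot x$.

The product $X$ is spin. Each spin structure $s$ on $X$ induces a form on $F$, which we write as $q_s(x)=q_0(x)+u_s\cdot x$. Here $u_s\cdot v_\pm=0$ by Lemma~\ref{lem:q}. We check that $q_0(u_s)$ takes both values as $s$ varies. Let $h,h'\in H^1(X;\Z_2)$ be dual to $\alpha\times C'$ and $C\times\beta'$. These hypersurfaces meet in the torus $\alpha\times\beta'$, which $p$ maps diffeomorphically onto $E$. So the classes $y,y'\in H_1(F;\Z_2)$ dual to $h|_F,h'|_F$ satisfy $y\cdot y'=1$. Changing $s$ by $h$ or $h'$ adds $y$ or $y'$ to $u_s$, and
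\[
q_0(u_s)+q_0(u_s+y)+q_0(u_s+y')+q_0(u_s+y+y')=y\cdot y'=1 .
\]
Hence these four values are not all equal.

If $q_0(u_s)=0$, then $u=u_s$ satisfies \eqref{eq:u}. The new chain has form $q_s$, and (i) applies. If $q_0(u_s)=1$, then $u=u_s+v_+$ satisfies \eqref{eq:u}. The new chain has form $x\mapsto q_s(x)+v_+\cdot x$. This form takes different values on $b_+$ and $b_-$, because $q_s(b_+)=q_s(b_-)$ while $v_+\cdot b_+=1$ and $v_+\cdot b_-=0$. So (ii) applies.
\end{proof}

\section{The exotic smooth structures}

\subsection{The irreducible families} \

\begin{proof}[Proof of Theorem~A]
Take the pair $(\cZ,\cL)$ constructed above with $g=n+1$, and with $\cZ\setminus\cL$ spin exactly when $M$ is. For $k\geq0$, let $Z_k$ be the result of $k$--surgery on $(T_1,\ell_1)$ and $1$--surgery on $(T_j,\ell_j)$ for $j=2,3,4$. By Section~\ref{ss:surgery}, $\cZ$ is minimal and $Z_1$ is minimal symplectic. The manifold $Z_0$ is auxiliary.

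\step{Homeomorphism type}
Let $N=\cZ\setminus\Int\nu\cL$. We obtain $Z_k$ from $N$ by attaching four $2$--handles, followed by $3$-- and $4$--handles. By Theorem~B, we have $\pi_1(N)\cong\pi_1(\Sigma_2)$ and the meridians are trivial. So the four attaching circles represent the conjugacy classes of $\gamma_1,\dots,\gamma_4$, and $\pi_1(Z_k)=1$.

These circles also form a basis of $H_1(N)$, so $H_2(N)\to H_2(Z_k)$ is onto. If $N$ is spin, the intersection form of $Z_k$ is therefore even. If $N$ is not spin, then neither is $Z_k$, and its form is odd. In both cases the form has signature zero and rank $4g-2=2(2n+1)$. Hence $Z_k$ is homeomorphic to $M$.

\step{An essential sphere in $Z_0$}
Let $\kappa\subset C$ be the following embedded arc with endpoints on $\alpha$. It starts at $-1+i\in E_1$ and runs down through the slit to $-1-i\in E_2$. It then runs left to $-9-i=1-i\in E_2$, and finally up through the slit to $1+i\in E_1$. It crosses $\beta$ once.

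The annulus $\kappa\times\alpha'$ lies over $\{3\leq\im t\leq5\}$, away from $D$. It meets $\cL$ only along its boundary, which lies on $T_1$. Its part in $N$ is bounded by two Lagrangian push-offs of $\ell_1$. These bound disjoint disks in the piece glued in by the $0$--surgery, and capping them off gives an embedded sphere $S\subset Z_0$. A parallel copy of $\kappa$ gives a disjoint parallel copy of $S$, so $S\cdot S=0$.

Let $\beta''=\{\re z'=5\}\subset E_1'$. The torus
\[
R=\beta\times\beta''
\]
lies over $\gamma_2$, misses $\cL$, and meets $S$ once transversally. Thus $S$ is homologically essential, and $\SW_{Z_0}=0$ by (S2).

\step{Seiberg--Witten invariants}
Let $V$ be obtained from $N$ by making only the last three fillings, so that $Z_k=V(k\mu_1+\lambda_1)$ and $H_1(V)=\Z$. The map $H_2(V)\to H_2(Z_k)$ is onto and preserves intersection numbers. Its kernel is therefore the radical of the intersection form of $V$, which does not depend on $k$. This identifies the lattices $H_2(Z_k)$ with one another, and likewise their duals $H^2(Z_k)$. It also shows that $b_2^\pm(V)=2n+1$.

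Classes in $H^2(Z_k)$ vanish on $\partial V$, since $H_2(\partial V)$ maps into the radical. They inject into $H^2(V)$, which is torsion free. So two $\mathrm{Spin}^c$ structures, on any of the $Z_k$, agree on $V$ exactly when their Chern classes are identified. Each sum in (S4) thus has a single term. From $k\mu_1+\lambda_1=k(\mu_1+\lambda_1)+(1-k)\lambda_1$ and $\SW_{Z_0}=0$ we conclude that
\begin{equation}\label{eq:SW}
\SW_{Z_k}=\pm\,k\,\SW_{Z_1}.
\end{equation}
The same argument proves \eqref{eq:SW} with the orientations of all the manifolds reversed.

By (S1), $\SW_{Z_1}(K)=\pm1$ for the canonical class $K$ of $Z_1$. So for $k\geq1$, the greatest common divisor of all the Seiberg--Witten invariants of $Z_k$, taken over both orientations, equals $k$. Hence the $Z_k$ are pairwise non-diffeomorphic. For $k\geq2$, (S1) rules out a symplectic structure with either orientation.

\step{Irreducibility}
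Let $k\geq1$ and $Z_k=Y\#Y'$. Both summands are simply connected, and by (S3) we may assume that $b_2^+(Y')=0$. If $b_2(Y')>0$, Donaldson's theorem gives a class $x\in H^2(Y')$ with $x^2=-1$. By (S3), the reflection $K'=K+2(K\cdot x)x$ of $K$ is a basic class of $Z_k$. By \eqref{eq:SW}, it is also a basic class of $Z_1$. Since $K$ is characteristic, $K\cdot x$ is odd, so
\[
(K-K')^2=-4(K\cdot x)^2<0 .
\]
This contradicts (S1), because $Z_1$ is minimal. Therefore $b_2(Y')=0$, and $Y'$ is a homotopy sphere.
\end{proof}

\subsection{An addendum and a remark} \

As in \cite{BH}, knot surgery turns one symplectic example into infinitely many. This is not needed for Theorem~A.

\begin{add}
Each homeomorphism class in Theorem~A contains infinitely many pairwise non-diffeomorphic minimal symplectic $4$--manifolds.
\end{add}

\begin{proof}
The torus $R$ is Lagrangian in $Z_1$. It is homologically essential there: the product of $\{\im z=1\}\subset E_2$ with $\alpha'$ is a torus in $N$ that meets $R$ once.

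In a fiber over $\gamma_2$, the circles cut out by $T_2$ and $R$ have independent images in $H_1(C')$. So each of them is crossed once by a curve that misses the other. The proof of Theorem~B(a) then applies to the link $\cL\cup R$, and it follows that $\pi_1(Z_1\setminus R)=1$.

Perturb the symplectic form so that $R$ becomes symplectic \cite{Gompf}. Knot surgery along $R$ with a fibered knot of genus $d\geq1$ gives a symplectic manifold homeomorphic to $Z_1$. Its Seiberg--Witten invariant, viewed in the group ring of $H^2(Z_1)$, is $\SW_{Z_1}$ times the Alexander polynomial evaluated at $\exp(2[R])$ \cite{FSknots,FSsix}. The manifold is a symplectic sum of $Z_1$ with an aspherical manifold, so it is minimal \cite{Usher}. The Alexander polynomial has span $2d$, so two basic classes differ by $j[R]$ for some $j\geq4d$. A fixed manifold has only finitely many basic classes. Hence infinitely many diffeomorphism types occur as $d$ grows.
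\end{proof}

\begin{remark}
The fiber of $C\times C'\to E$ has genus $\deg f+\deg f'+1$, and a holomorphic map from a genus--$2$ curve onto an elliptic curve has degree at least $2$. This is the source of the bound $g\geq5$, and hence of the bound $n\geq4$ in Theorem~A.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APY} A.~Akhmedov, B.~D.~Park and S.-K.~Yeung, \emph{Symplectic configurations on Dolgachev surfaces and exotic four-manifolds}, arXiv:2612.04852.

\bibitem{ADK} D.~Auroux, S.~K.~Donaldson and L.~Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. \textbf{326} (2003), 185--203.

\bibitem{Baykur} R.~\.{I}.~Baykur, \emph{Small exotic $4$-manifolds with signature zero}, arXiv:2611.39081.

\bibitem{BH} R.~\.{I}.~Baykur and N.~Hamada, \emph{Exotic $4$-manifolds with signature zero}, arXiv:2305.10908.

\bibitem{BK} R.~\.{I}.~Baykur and M.~Korkmaz, \emph{Small Lefschetz fibrations and exotic $4$-manifolds}, Math. Ann. \textbf{367} (2017), 1333--1361.

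\bibitem{CMP} A.~Castorena, M.~Mendes Lopes and G.~P.~Pirola, \emph{Semistable fibrations over an elliptic curve with only one singular fibre}, arXiv:1707.08671.

\bibitem{CCZ} F.~Catanese, P.~Corvaja and U.~Zannier, \emph{Fibred algebraic surfaces and commutators in the symplectic group}, arXiv:1906.05806.

\bibitem{DPS} A.~Dimca, \c{S}.~Papadima and A.~I.~Suciu, \emph{Non-finiteness properties of fundamental groups of smooth projective varieties}, J. Reine Angew. Math. \textbf{629} (2009), 89--105.

\bibitem{Donaldson} S.~K.~Donaldson, \emph{An application of gauge theory to four-dimensional topology}, J. Differential Geom. \textbf{18} (1983), 279--315.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{FPS} R.~Fintushel, B.~D.~Park and R.~J.~Stern, \emph{Reverse engineering small $4$-manifolds}, Algebr. Geom. Topol. \textbf{7} (2007), 2103--2116.

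\bibitem{FSspheres} R.~Fintushel and R.~J.~Stern, \emph{Immersed spheres in $4$-manifolds and the immersed Thom conjecture}, Turkish J. Math. \textbf{19} (1995), 145--157.

\bibitem{FSknots} R.~Fintushel and R.~J.~Stern, \emph{Knots, links, and $4$-manifolds}, Invent. Math. \textbf{134} (1998), 363--400.

\bibitem{FSsix} R.~Fintushel and R.~J.~Stern, \emph{Six lectures on four $4$-manifolds}, in: Low dimensional topology, IAS/Park City Math. Ser. \textbf{15}, Amer. Math. Soc., 2009.

\bibitem{Freedman} M.~H.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem{Froyshov} K.~A.~Fr{\o}yshov, \emph{Compactness and gluing theory for monopoles}, Geom. Topol. Monogr. \textbf{15}, 2008.

\bibitem{Gompf} R.~E.~Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. \textbf{142} (1995), 527--595.

\bibitem{GS} R.~E.~Gompf and A.~I.~Stipsicz, \emph{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. \textbf{20}, Amer. Math. Soc., 1999.

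\bibitem{HoLi} C.-I.~Ho and T.-J.~Li, \emph{Luttinger surgery and Kodaira dimension}, Asian J. Math. \textbf{16} (2012), 299--318.

\bibitem{Johnson} D.~Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. \textbf{22} (1980), 365--373.

\bibitem{Kotschick} D.~Kotschick, \emph{The Seiberg--Witten invariants of symplectic four-manifolds (after C.~H.~Taubes)}, Ast\'erisque \textbf{241} (1997), 195--220.

\bibitem{MMS} J.~W.~Morgan, T.~S.~Mrowka and Z.~Szab\'o, \emph{Product formulas along $T^3$ for Seiberg--Witten invariants}, Math. Res. Lett. \textbf{4} (1997), 915--929.

\bibitem{Park} J.~Park, \emph{The geography of spin symplectic $4$-manifolds}, Math. Z. \textbf{240} (2002), 405--421.

\bibitem{Stipsicz} A.~I.~Stipsicz, \emph{Chern numbers of certain Lefschetz fibrations}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1845--1851; erratum, 2833--2834.

\bibitem{Szabo} Z.~Szab\'o, \emph{Simply-connected irreducible $4$-manifolds with no symplectic structures}, Invent. Math. \textbf{132} (1998), 457--466.

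\bibitem{Taubes1} C.~H.~Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. \textbf{1} (1994), 809--822.

\bibitem{Taubes2} C.~H.~Taubes, \emph{$\mathrm{SW}\Rightarrow\mathrm{Gr}$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. \textbf{9} (1996), 845--918.

\bibitem{Thurston} W.~P.~Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem{Usher} M.~Usher, \emph{Minimality and symplectic sums}, Int. Math. Res. Not. (2006), Art. ID 49857.

\bibitem{Pencils} \emph{Exotic symplectic $S^2\times S^2$ and $\CP\#\CPb$ via pencils}, preprint, arXiv:2612.33972.

\end{thebibliography}

\end{document}
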